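\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{Global Regularity for Nernst-Planck-Maxwell Systems in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study two oppositely charged species which diffuse and drift in their own electromagnetic field, governed by the full Maxwell equations. We prove that in three dimensions, in the whole space and on the torus, smooth initial data of any size give rise to unique global smooth solutions. For bounded concentrations and fields in $H^{1/3}$, we prove global existence and uniqueness, also in a layer between two electrodes with arbitrary Dirichlet data for the concentrations. In the undoped periodic case, we prove that the charge density decays exponentially in $L^\infty$, with constants independent of the Debye length and of the field. The diffusivities and mobilities of the two species are arbitrary.
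\end{abstract}
\maketitle

\section{Introduction}

Electrodiffusion is the motion of charged particles under the joint action of diffusion and of the field that they create. It is usually described in the electrostatic approximation, in which the field is obtained from a Poisson equation. When induction and displacement currents are retained, one arrives at the Nernst-Planck-Maxwell (NPM) system, known in semiconductor theory as the drift-diffusion-Maxwell system. It consists of the Nernst-Planck equations
\begin{equation}\label{np}
\pa_t c_i=\dv(D_i\na c_i-z_ib_ic_iE),\qquad i=1,2,
\end{equation}
with $z_1=1$, $z_2=-1$, and the Maxwell equations
\begin{equation}\label{max}
\eps\pa_tE-\curl H=-j,\qquad \mu\pa_tH+\curl E=0,
\end{equation}
with the constraints
\begin{equation}\label{gauss}
\eps\dv E=\rho=c_1-c_2+N,\qquad \dv H=0.
\end{equation}
The current is
\begin{equation}\label{cur}
j=\kappa E-\na m,\qquad \kappa=b_1c_1+b_2c_2,\qquad m=D_1c_1-D_2c_2.
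\end{equation}
Here $c_1,c_2$ are the concentrations of positive and negative mobile charge, $E,H$ are the electric and magnetic fields, and $\kappa$ is the conductivity. The given bounded function $N(x)$ is the fixed charge, or doping profile. The diffusivities $D_i$, the mobilities $b_i$, the permittivity $\eps$ and the permeability $\mu$ are positive constants, with no relation assumed among them. Ions of arbitrary valences $Z_1>0>Z_2$ are covered by letting $c_i$ be $|Z_i|$ times the number density and $b_i=|Z_i|D_i$. A single species corresponds to $c_2=0$.

We consider three settings. The first is the whole space, with constant background concentrations,
\[
(\textbf{WS})\qquad \Omega=\R^3,\qquad c_i-g_i\in L^2(\R^3),\qquad g_i\ge0\ \text{ constant}.
\]
The second is periodic,
\[
(\textbf{PE})\qquad \Omega=\T^3,\qquad g_i=0.
\]
The third is a layer between two perfectly conducting electrodes at which the concentrations are prescribed,
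\[
(\textbf{DI})\qquad \Omega=\T^2\times(0,L),\qquad c_i=g_i,\quad n\times E=0,\quad n\cdot H=0\quad\text{on }\pa\Omega,
\]
where $n$ is the unit normal and $g_i\in C^\infty(\overline\Omega)$ are nonnegative and time independent.

For the electrostatic system with two species, large data in three dimensions are well understood for several boundary conditions, with and without fluid \cite{cil,en,gg,lee}. For many species with different diffusivities, even recent results on smooth or unique solutions assume small data \cite{ag}. Much less is known for the NPM system. Jochmann constructed global weak solutions in three-dimensional bounded domains \cite{j1}, and proved uniqueness and regularity in two dimensions \cite{j2}. The one-species system arises as a diffusion limit of the Vlasov-Maxwell-Fokker-Planck equations \cite{eg}, and El Ghani and Majdoub proved that it is globally well posed in the plane \cite{em}. To our knowledge, both global smoothness and global uniqueness for large data have remained open in three dimensions, even for one species. The difficulty is that the solenoidal part of $E$ solves a wave equation and enjoys no elliptic smoothing. The energy controls $E$ only in $L^\infty_tL^2_x$, which in three dimensions is a supercritical class for the drift in \eqref{np}.

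In this paper we settle the three-dimensional regularity problem in the whole space and on the torus. For every integer $k\ge2$, data of arbitrary size in $H^k$ produce a unique solution with
\[
c_i-g_i,\ E,\ H\in C([0,\infty);H^k)
\]
(Theorem \ref{smooth}). In all three settings, solutions exist globally and are unique as soon as the initial concentrations are bounded and the initial fields belong to $H^{1/3}$ (Theorems \ref{mp} and \ref{uniq}). In the periodic case without doping, the concentrations converge uniformly and exponentially to a common constant, and the rate depends neither on $\eps$ nor on the field (Theorem \ref{decay}).

The starting point is the maximum principle for the two-by-two Nernst-Planck system of Constantin, Ignatova and Lee \cite{en}. At a maximum of the larger concentration, the mobile charge has the sign that makes this concentration decrease. The principle is stated in \cite{en} for $E=-\na\Phi$, but its mechanism involves only Gauss's law, and it is blind to the size and to the curl of $E$. We prove it in an integrated form, related to the estimates of \cite{cil,gg}, which holds for fields of finite energy. It gives
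\begin{equation}\label{kap}
\kappa\in L^\infty_{t,x},\qquad \na\kappa\in L^2_{t,x}
\end{equation}
on bounded time intervals.

We then view \eqref{max} as a linear system with the rough conductivity $\kappa$. By \eqref{kap}, $\kappa$ has $s$ derivatives in $L_x^{2/s}$. By the Strichartz estimates, three-dimensional waves with $H^s$ data lie in $L_x^{2/(1-s)}$ for almost every time. The reciprocals of these exponents add up to exactly $1/2$, so $\kappa E$ can be estimated in $H^s$ {\em linearly} in the field (Theorem \ref{reg}). For $s>1/2$ this makes the drift subcritical. The combination of a pointwise bound on the material variables, the Helmholtz decomposition and dispersive estimates goes back to the work of Joly, M\'etivier and Rauch on ferromagnetic media \cite{jmr}.

Our results do not cover curved boundaries, blocking boundary conditions or three or more species, and we do not prove uniqueness for fields that are merely square integrable.

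\section{Maximum Principle and Bounded Solutions}

We write $\|\cdot\|_p$ for the $L^p$ norm in space, and $V=H_0^1(\Omega)$, which is $H^1(\Omega)$ when there is no boundary. In the cases (\textbf{WS}) and (\textbf{PE}) we set $X=\Omega$. In the case (\textbf{DI}) we set $X=\T^2\times(\R/2L\mathbb Z)$ and extend functions to $X$ by reflection in $x_3$. The first two components of $E$ and $j$ are extended oddly and the third evenly. The field $H$ has the opposite parities, $\kappa$ is even, and $\rho$ is odd. The Maxwell equations with the boundary conditions in (\textbf{DI}) are then the Maxwell equations on $X$, and we understand them in this sense.

We call the data {\em admissible} if
\[
N\in L^\infty,\quad g_1-g_2+N\in L^2,\quad 0\le c_i(0)\in L^\infty,\quad c_i(0)-g_i\in L^2,\quad E(0),H(0)\in L^2,
\]
and \eqref{gauss} holds at $t=0$. All data below are admissible. A {\em bounded solution} on $[0,T]$ is a quadruple with
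\[
c_i\in L^\infty((0,T)\times\Omega),\quad c_i-g_i\in C([0,T];L^2)\cap L^2(0,T;V),\quad E,H\in C([0,T];L^2),
\]
which satisfies \eqref{np} in $V'$ and \eqref{max} in distributions on $X$.

Let $U(t)$ be the group generated on $L^2(X)^6$ by \eqref{max} with $j=0$. It preserves the parities above and is bounded on every $H^s(X)^6$. For $j\in L^1(0,T;L^2)$, the solution of \eqref{max} is
\begin{equation}\label{duh}
(E,H)(t)=U(t)(E,H)(0)-\frac1\eps\int_0^tU(t-t')(j(t'),0)\,dt',
\end{equation}
and it obeys
\begin{equation}\label{poy}
\frac12\frac d{dt}\left(\eps\|E\|_2^2+\mu\|H\|_2^2\right)=-\int_\Omega j\cdot E\,dx.
\end{equation}
The constraints are propagated. This is clear for $\dv H=0$. Moreover, \eqref{np} gives $\pa_t\rho=-\dv j$ in $V'$. Testing this with $\varphi\in V$ and the first equation in \eqref{max} with $\na\varphi$, we find that
\begin{equation}\label{wg}
\eps\int_\Omega E\cdot\na\varphi\,dx=-\int_\Omega\rho\varphi\,dx\qquad\text{for all }\varphi\in V
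\end{equation}
holds at all times. In the case (\textbf{DI}), this implies $\eps\dv E=\rho$ on all of $X$, because only the odd part of a test function contributes, and this part belongs to $V$.

\begin{thm}\label{mp}
In each of the three settings there exists a global bounded solution such that
\begin{equation}\label{bound}
0\le c_i(x,t)\le\Gamma e^{\lambda t},\qquad i=1,2,
\end{equation}
where
\[
\Gamma=\max_{i=1,2}\max\left\{\|c_i(0)\|_\infty,\ \sup g_i\right\},\qquad \lambda=\frac{\max\{b_1,b_2\}}{\eps}\|N\|_\infty.
\]
\end{thm}

\begin{proof}
It suffices to work on an interval $[0,T]$, because the construction can be restarted at time $T$. Let $M=\Gamma e^{\lambda T}$ and $\Theta(y)=\min\{y_+,M\}$. We call {\em truncated system} the system obtained by replacing $c_iE$ with $\Theta(c_i)E$, both in \eqref{np} and in $j$. Its solutions still satisfy $\pa_t\rho=-\dv j$, and hence \eqref{wg}.

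\step1 The truncated system has a solution with $v_i=c_i-g_i\in C([0,T];L^2)\cap L^2(0,T;V)$ and $E,H\in C([0,T];L^2)$.

For $\delta>0$ we replace $\Theta(c_i)E$ by the delayed flux
\[
F_i(t)=\Theta(c_i(t-\delta))E(t-\delta),
\]
with the unknowns equal to their initial values for $t<0$. On successive intervals of length $\delta$ the fluxes are known. We solve two heat equations, and then \eqref{max} with $j=b_1F_1+b_2F_2-\na m$. Let
\[
Y=\|v_1\|_2^2+\|v_2\|_2^2+\eps\|E\|_2^2+\mu\|H\|_2^2.
\]
We test the heat equations with $v_i$, add \eqref{poy}, and use $\|F_i(t)\|_2\le M\|E(t-\delta)\|_2$ and $\na g_i\in L^2$. This gives
\[
Y'(t)+\sum_iD_i\|\na v_i\|_2^2\le C\left(1+Y(t)+Y(t-\delta)\right)
\]
with $C$ independent of $\delta$. Thus $Y$ is bounded, $v_i$ is bounded in $L^2(0,T;V)$, and $\pa_tv_i$ is bounded in $L^2(0,T;V')$, uniformly in $\delta$.

By the Aubin-Lions lemma, along a sequence $\delta\to0$ the concentrations converge in $L^2(0,T;L^2_{loc})$, while the fields converge weakly-$*$ in $L^\infty(0,T;L^2)$. The delayed functions have the same limits. Therefore $F_i$ converges weakly in $L^2_{t,x}$ to $\Theta(c_i)E$, and the limit solves the truncated system. Continuity in time follows from the heat equations and from \eqref{duh}.

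\step2 We have $c_i\ge0$.

Indeed, the negative part of $c_i$ belongs to $V$ because $g_i\ge0$, and $\Theta(c_i)$ vanishes where $c_i<0$. Testing with the negative part shows that its $L^2$ norm does not increase.

\step3 We have $c_i\le\Gamma e^{\lambda t}$.

We fix $k_0>\Gamma$ and set
\[
k=k_0e^{\lambda t},\qquad w_i=(c_i-k)_+,\qquad G(y)=\int_k^{\max\{y,k\}}\Theta(y')\,dy'.
\]
Since $k>\sup g_i$, the functions $w_i$ and $G(c_i)$ belong to $V$ and vanish outside a set of finite measure. The function $G$ is nondecreasing and is the same for both species. Moreover,
\begin{equation}\label{G}
\Theta(c_i)\na w_i=\na G(c_i),\qquad 0\le G(c_i)\le kw_i+\tfrac12w_i^2.
\end{equation}
We test the equation for $c_i$ with $w_i/b_i$. By \eqref{G} and \eqref{wg}, the drift contributes
\[
z_i\int_\Omega E\cdot\na G(c_i)\,dx=-\frac{z_i}\eps\int_\Omega\rho\,G(c_i)\,dx.
\]
Adding the two identities, we obtain
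\begin{multline*}
\frac d{dt}\sum_i\frac{\|w_i\|_2^2}{2b_i}+\sum_i\frac{D_i}{b_i}\|\na w_i\|_2^2+\sum_i\frac{\lambda k}{b_i}\|w_i\|_1\\
=-\frac1\eps\int_\Omega(c_1-c_2)\big(G(c_1)-G(c_2)\big)dx-\frac1\eps\int_\Omega N\big(G(c_1)-G(c_2)\big)dx.
\end{multline*}
The first term on the right is nonpositive, by the monotonicity of $G$. By \eqref{G} and the choice of $\lambda$, the second is at most $\sum_i\frac\lambda{b_i}\left(k\|w_i\|_1+\frac12\|w_i\|_2^2\right)$. Hence
\[
\frac d{dt}\sum_i\frac{\|w_i\|_2^2}{2b_i}\le\lambda\sum_i\frac{\|w_i\|_2^2}{2b_i}.
\]
As $w_i(0)=0$, we conclude that $w_i=0$, and we let $k_0\downarrow\Gamma$.

By Steps 2 and 3, $\Theta(c_i)=c_i$ on $[0,T]$, so we have a bounded solution of the NPM system.
\end{proof}

\begin{rem}
For $N=0$, \eqref{bound} is the bound of \cite{en}. It is uniform in time and does not involve $\eps$, $\mu$ or the fields.
\end{rem}

\section{Propagation of Regularity of the Fields}

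We show next that bounded solutions do not lose fractional derivatives of the fields. No regularity is required of the initial concentrations.

\begin{thm}\label{reg}
Let $0<s\le\frac23$ in the cases (\textbf{WS}) and (\textbf{PE}), and $0<s<\frac12$ in the case (\textbf{DI}). Set
\[
p=\frac2s,\qquad q=\frac2{1-s}.
\]
If $E(0),H(0)\in H^s(\Omega)$, then every bounded solution on $[0,T]$ satisfies
\[
E,H\in C([0,T];H^s),\qquad E\in L^p(0,T;L^q).
\]
\end{thm}

\begin{proof}
We work on $X$. In the case (\textbf{DI}), odd and even reflections both preserve $H^s$, because $s<\frac12$. The quantities
\[
K=\|\kappa\|_{L^\infty((0,T)\times X)},\qquad \Lambda=\|\na\kappa\|_{L^2((0,T)\times X)}
\]
are finite.

\step1 For almost every $t$ and every $F\in H^s\cap L^q$,
\begin{equation}\label{prod}
\|\kappa F\|_{H^s}\le CK\|F\|_{H^s}+CK^{1-s}\|\na\kappa\|_2^s\|F\|_q.
\end{equation}

We use a pointwise interpolation argument of the type found in \cite{ms}. With $\delta_yF(x)=F(x+y)-F(x)$, the square of the $H^s$ norm is equivalent to
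\[
\|F\|_2^2+\int_{|y|<1}\frac{\|\delta_yF\|_2^2}{|y|^{3+2s}}\,dy.
\]
Since $\delta_y(\kappa F)=\kappa(\cdot+y)\delta_yF+F\delta_y\kappa$, we have
\begin{equation}\label{split}
\|\kappa F\|_{H^s}^2\le CK^2\|F\|_{H^s}^2+C\int_X|F|^2S\,dx,\qquad S(x)=\int_{|y|<1}\frac{|\delta_y\kappa(x)|^2}{|y|^{3+2s}}\,dy.
\end{equation}
Let $\mathcal M$ be the Hardy-Littlewood maximal operator and $a=\big(\mathcal M(|\na\kappa|^{3/2})\big)^{2/3}$. Because $\mathcal M$ is bounded on $L^{4/3}$, we have $\|a\|_2\le C\|\na\kappa\|_2$. We average the inequality
\[
|\delta_y\kappa(x)|^{3/2}\le|y|^{3/2}\int_0^1|\na\kappa(x+\theta y)|^{3/2}d\theta
\]
over $|y|<r$, and we use $|\delta_y\kappa|\le2K$. For almost every $x$ this yields
\[
\frac1{r^3}\int_{|y|<r}|\delta_y\kappa(x)|^2dy\le C\min\left\{K^2,\ K^{1/2}(ra(x))^{3/2}\right\}.
\]
Therefore, since $0<2s<\frac32$,
\[
S(x)\le C\int_0^\infty\min\left\{K^2,K^{1/2}(ra(x))^{3/2}\right\}\frac{dr}{r^{1+2s}}\le CK^{2-2s}a(x)^{2s}.
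\]
As $\frac2q+s=1$, H\"older's inequality gives $\int|F|^2S\,dx\le CK^{2-2s}\|a\|_2^{2s}\|F\|_q^2$, and \eqref{prod} follows from \eqref{split}.

We integrate \eqref{prod} over an interval $I\subset[0,T]$ of length $\tau$. Using $\frac s2+\frac1p+(1-s)=1$, we get
\begin{equation}\label{prodt}
\|\kappa F\|_{L^1(I;H^s)}\le CK\tau\|F\|_{L^\infty(I;H^s)}+CK^{1-s}\Lambda^s\tau^{1-s}\|F\|_{L^p(I;L^q)}.
\end{equation}

\step2 Let $I$ have length at most one and left endpoint $t_0$. Suppose that
\[
\eps\pa_te-\curl h=f,\qquad \mu\pa_th+\curl e=0
\]
on $I$, with $e(t_0),h(t_0)\in H^s$ and $f\in L^1(I;H^s)$ all divergence-free. Then
\begin{equation}\label{str}
\|(e,h)\|_{\mathcal Y(I)}:=\|(e,h)\|_{C(I;H^s)}+\|e\|_{L^p(I;L^q)}\le C\|(e,h)(t_0)\|_{H^s}+C\|f\|_{L^1(I;H^s)}.
\end{equation}

Indeed, the exponents satisfy $\frac1p+\frac1q=\frac12$, $q<\infty$ and $s=\frac32-\frac3q-\frac1p$. For such exponents, the Strichartz estimates \cite{kt} state that solutions of $\eps\mu\pa_t^2w=\Delta w$ in $\R^3$ obey
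\[
\|w\|_{L^p(0,1;L^q)}\le C\left(\|w(0)\|_{H^s}+\|\pa_tw(0)\|_{H^{s-1}}\right).
\]
Inhomogeneous norms are allowed here because, on a bounded time interval, low frequencies are controlled by Bernstein's inequality. The same estimate holds on a flat torus, as one sees by cutting off the periodic data outside a large ball and using finite speed of propagation. If $f=0$, then $e$ is divergence-free, so its components solve this wave equation with $\eps\pa_te(t_0)=\curl h(t_0)\in H^{s-1}$. This proves \eqref{str} for $f=0$. The general case follows from Duhamel's formula and Minkowski's inequality.

\step3 Let $\Pp$ be the $L^2$ orthogonal projection on divergence-free fields on $X$, and write $E=\Pp E+E^\parallel$. Then $E^\parallel\in C([0,T];H^1)$, and $(e,h)=(\Pp E,H)$ solves
\begin{equation}\label{lin}
\eps\pa_te-\curl h=f_0-\Pp(\kappa e),\qquad \mu\pa_th+\curl e=0
\end{equation}
with a divergence-free $f_0\in L^1(0,T;H^s)$.

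The first assertion follows from $\curl E^\parallel=0$ and $\eps\dv E^\parallel=\rho\in C([0,T];L^2)$. Since $q\le6$, it implies $E^\parallel\in L^\infty(0,T;H^s\cap L^q)$.

For the second, let $m_g=D_1g_1-D_2g_2$. The function $m-m_g$ belongs to $V$. In the case (\textbf{DI}), its odd extension is therefore in $H^1(X)$, and the gradient of this extension has the parities of $j$. Thus $\Pp$ annihilates the term $\na(m-m_g)$ in the current. Applying $\Pp$ to \eqref{max}, we get \eqref{lin} with
\[
f_0=\Pp\big(\na m_g-\kappa E^\parallel\big).
\]
The field $\na m_g$ is zero in the cases (\textbf{WS}) and (\textbf{PE}). In the case (\textbf{DI}) it is the reflection of a smooth field, and so it belongs to $H^s(X)$. Finally, $\kappa E^\parallel\in L^1(0,T;H^s)$ by \eqref{prodt}.

\step4 The pair $(\Pp E,H)$ has finite $\mathcal Y([0,T])$ norm.

We regard \eqref{lin} as a linear system with $\kappa$ and $f_0$ given. Suppose that $(\Pp E,H)(t_0)\in H^s$, and let $I=[t_0,t_0+\tau]\cap[0,T]$ with $\tau\le1$. To a divergence-free pair $(e,h)\in\mathcal Y(I)$ we associate the solution of the system in Step 2 with source $f_0-\Pp(\kappa e)$ and data $(\Pp E,H)(t_0)$. By \eqref{prodt} and \eqref{str}, this is an affine map of the divergence-free pairs in $\mathcal Y(I)$ into themselves, with Lipschitz constant at most
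\[
C\left(K\tau+K^{1-s}\Lambda^s\tau^{1-s}\right).
\]
We choose $\tau$ so that this is at most $\frac12$. The choice depends neither on $t_0$ nor on the $H^s$ norm of the fields at $t_0$.

The fixed point solves \eqref{lin} on $I$. Because $\kappa$ is bounded, Duhamel's formula and Gronwall's inequality show that \eqref{lin} has only one solution in $C(I;L^2)$ with given data. Hence the fixed point is $(\Pp E,H)$. Finitely many such intervals cover $[0,T]$.

Steps 3 and 4 together prove the theorem.
\end{proof}

\section{Uniqueness and Global Smoothness}

\begin{thm}\label{uniq}
In each of the three settings, if $E(0),H(0)\in H^{1/3}(\Omega)$, then the bounded solution is unique on every interval $[0,T]$.
\end{thm}

\begin{proof}
Let $(c_i,E,H)$ and $(c_i',E',H')$ be bounded solutions with the same data. Theorem \ref{reg} with $s=\frac13$ gives $E\in L^6(0,T;L^3)$. We set
\[
d_i=c_i-c_i',\qquad \mathcal E=E-E',\qquad \mathcal H=H-H'.
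\]
Then
\[
\pa_td_i=\dv\big(D_i\na d_i-z_ib_i(d_iE+c_i'\mathcal E)\big).
\]
We test with $d_i$. Since $d_i\in V\cap L^\infty$, we have $d_i^2\in V$, and \eqref{wg} gives
\[
\int_\Omega d_iE\cdot\na d_i\,dx=-\frac1{2\eps}\int_\Omega\rho\,d_i^2\,dx.
\]
Both $\rho$ and $c_i'$ are bounded, and consequently
\begin{equation}\label{d1}
\frac d{dt}\|d_i\|_2^2+D_i\|\na d_i\|_2^2\le C\left(\|d_i\|_2^2+\|\mathcal E\|_2^2\right).
\end{equation}
The difference of the currents is
\[
j-j'=\kappa'\mathcal E+(b_1d_1+b_2d_2)E-\na(D_1d_1-D_2d_2).
\]
Using \eqref{poy} and $\|d_iE\|_2\le C\|d_i\|_{H^1}\|E\|_3$, we obtain
\begin{equation}\label{d2}
\frac d{dt}\left(\eps\|\mathcal E\|_2^2+\mu\|\mathcal H\|_2^2\right)\le\frac12\sum_iD_i\|d_i\|_{H^1}^2+C\left(1+\|E\|_3^2\right)\|\mathcal E\|_2^2.
\end{equation}
We add \eqref{d1} for $i=1,2$ to \eqref{d2}. The function $\|E\|_3^2$ is integrable in time, so Gronwall's inequality shows that all the differences vanish.
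\end{proof}

We can now prove the main result.

\begin{thm}\label{smooth}
Consider the case (\textbf{WS}) or (\textbf{PE}), and let $k\ge2$ be an integer. If $c_i(0)-g_i$, $E(0)$ and $H(0)$ belong to $H^k$, then the unique global bounded solution satisfies
\[
c_i-g_i\in C([0,\infty);H^k)\cap L^2_{loc}([0,\infty);H^{k+1}),\qquad E,H\in C([0,\infty);H^k).
\]
If the data belong to $H^k$ for all $k$, the solution is $C^\infty$ on $\Omega\times[0,\infty)$.
\end{thm}

\begin{proof}
We write $v_i=c_i-g_i$, recalling that the $g_i$ are constant.

\step1 There is a maximal time $T^*\in(0,\infty]$ such that the solution has the stated regularity on $[0,T^*)$. If $T^*<\infty$, then
\[
y(t)=\sum_i\|v_i\|_{H^k}^2+\eps\|E\|_{H^k}^2+\mu\|H\|_{H^k}^2
\]
is unbounded on $[0,T^*)$.

Indeed, $H^k$ is an algebra. Given $v_i,E\in C([0,\tau];H^k)$, we form $F_i=(g_i+v_i)E$ and solve the heat equations with these fluxes. The new concentrations, minus $g_i$, lie in $C([0,\tau];H^k)\cap L^2(0,\tau;H^{k+1})$. We then solve \eqref{max} with $j=b_1F_1+b_2F_2-\na m$, where $m$ is computed from the new concentrations. In both steps the source terms contribute with a factor $\tau^{1/2}$. The resulting map is thus a contraction on a ball, for $\tau$ depending only on a bound for $y(0)$ and on the parameters. The local solution obtained in this way is a bounded solution. By Theorem \ref{uniq}, it coincides with the solution of Theorem \ref{mp}.

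\step2 We have
\begin{equation}\label{tame}
\|c_iE\|_{H^k}\le C\|c_i\|_\infty\|E\|_{H^k}+C\|E\|_{18/5}\|\na^kv_i\|_{9/2}.
\end{equation}

For $0\le l\le k$, we set $\theta=l/k$ and define $r_l,q_l$ by
\[
\frac1{r_l}=\frac{2\theta}9,\qquad \frac1{q_l}=\frac{1-\theta}2+\frac{5\theta}{18},
\]
so that $\frac1{r_l}+\frac1{q_l}=\frac12$. The Gagliardo-Nirenberg inequalities give
\[
\|\na^lc_i\|_{r_l}\le C\|c_i\|_\infty^{1-\theta}\|\na^kv_i\|_{9/2}^\theta,\qquad
\|\na^{k-l}E\|_{q_l}\le C\|\na^kE\|_2^{1-\theta}\|E\|_{18/5}^\theta.
\]
The Leibniz rule and the inequalities of H\"older and Young then yield \eqref{tame}.

\step3 We have $T^*=\infty$.

Suppose that $T^*<\infty$. The bounded solution exists on the closed interval $[0,T^*]$. By \eqref{bound}, Theorem \ref{reg} with $s=\frac23$, and the embedding $H^{2/3}\subset L^{18/5}$,
\[
\sup_{0\le t\le T^*}\left(\|c_1\|_\infty+\|c_2\|_\infty+\|E\|_{18/5}\right)<\infty.
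\]
The $H^k$ energy estimates for \eqref{np} and \eqref{max} read
\[
y'+\sum_iD_i\|\na v_i\|_{H^k}^2\le Cy+C\sum_i\|c_iE\|_{H^k}^2.
\]
We insert \eqref{tame} and use the interpolation inequality
\[
\|\na^kv_i\|_{9/2}\le C\|\na^kv_i\|_2^{1/6}\|\na v_i\|_{H^k}^{5/6}.
\]
By Young's inequality, the right hand side is at most $Cy+\frac12\sum_iD_i\|\na v_i\|_{H^k}^2$. Thus $y'\le Cy$ on $[0,T^*)$, which contradicts Step 1.

If the data belong to all $H^k$, smoothness in time follows by differentiating the equations.
\end{proof}

\section{Relaxation to Electroneutrality}

We conclude with the periodic problem without doping. By Gauss's law, the two concentrations have the same mean $\bar c$. This mean is conserved, as is the mean $\overline H$ of $H$. The following is an electromagnetic counterpart of the exponential electroneutrality proved in \cite{en}, in $L^p$ with $p<\infty$, for electroneutral boundary conditions.

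\begin{thm}\label{decay}
Consider the case (\textbf{PE}) with $N=0$ and $\bar c>0$. There exist $C,\beta>0$, depending only on $\Omega$, $D_i$ and $b_i$, such that every global bounded solution with nonnegative concentrations satisfies
\begin{equation}\label{dec}
\|\rho(t)\|_\infty\le\sum_i\|c_i(t)-\bar c\|_\infty\le Ce^{-\beta t}\sum_i\|c_i(0)-\bar c\|_2,\qquad t\ge1.
\end{equation}
Moreover, $\|E(t)\|_2+\|H(t)-\overline H\|_2$ decays exponentially, with constants that may depend on all the parameters and on the data.
\end{thm}

\begin{proof}
We set $w_i=c_i-\bar c$ and $y_r=\sum_ib_i^{-1}\|w_i\|_r^r$.

\step1 For every $r\ge2$,
\begin{equation}\label{yr}
y_r'+2\sum_i\frac{D_i}{b_i}\big\|\na|w_i|^{r/2}\big\|_2^2\le0.
\end{equation}

We test \eqref{np} with $rb_i^{-1}|w_i|^{r-2}w_i$ and sum over $i$. The diffusion terms appear with the factor $4(r-1)/r\ge2$. As in Theorem \ref{mp}, the drift terms add up to
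\[
-\frac1\eps\int_\Omega(c_1-c_2)\big(G(c_1)-G(c_2)\big)dx,\qquad G'(\xi)=r(r-1)\,\xi\,|\xi-\bar c|^{r-2}.
\]
This is nonpositive, because $G$ is nondecreasing on $[0,\infty)$.

\step2 The bound \eqref{dec} holds.

For $r=2$, \eqref{yr} and the Poincar\'e inequality give $y_2(t)\le e^{-2\beta t}y_2(0)$. Next we use Moser's iteration. We apply the embedding of $L^\infty_tL^2_x\cap L^2_tH^1_x$ into $L^{10/3}_{t,x}$ to $|w_i|^{r/2}$. Together with \eqref{yr} and the monotonicity of $y_{5r/3}$, it gives, for $0<\tau\le1$,
\[
\tau\,y_{5r/3}(t+\tau)\le\int_t^{t+\tau}y_{5r/3}\,dt'\le C\,y_r(t)^{5/3},
\]
with $C$ independent of $r$. Let $r_n=2(5/3)^n$, $t_n=t+1-2^{-n}$ and $Y_n=y_{r_n}(t_n)^{1/r_n}$. Then
\[
Y_{n+1}\le(C2^{n+1})^{1/r_{n+1}}Y_n,
\]
and the product of these factors converges. Since $y_{r_n}(t+1)\le y_{r_n}(t_n)$, we obtain $\|w_i(t+1)\|_\infty\le Cy_2(t)^{1/2}$, and \eqref{dec} follows.

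\step3 The fields decay.

Let $\bar\kappa=(b_1+b_2)\bar c$. By \eqref{dec}, we have $\bar\kappa/2\le\kappa\le2\bar\kappa$ for large $t$. Also, $\|E^\parallel\|_2\le C\eps^{-1}\|\rho\|_2$ decays exponentially. Let $e=\Pp E$ have mean $\bar e$, and let $h=H-\overline H$. Let $A$ be the divergence-free field of mean zero with $\curl A=h$. Then $\|A\|_2\le C\|h\|_2$ and $\mu\pa_tA=\bar e-e$. From \eqref{lin} we compute
\begin{align*}
\frac12\frac d{dt}\left(\eps\|e\|_2^2+\mu\|h\|_2^2\right)&=-\int_\Omega\kappa|e|^2dx-\int_\Omega\kappa E^\parallel\cdot e\,dx,\\
\eps\frac d{dt}\int_\Omega e\cdot A\,dx&=\|h\|_2^2-\int_\Omega\kappa E\cdot A\,dx-\frac\eps\mu\|e-\bar e\|_2^2.
\end{align*}
For small $\eta>0$, the quantity
\[
Q=\frac12\left(\eps\|e\|_2^2+\mu\|h\|_2^2\right)-\eta\eps\int_\Omega e\cdot A\,dx
\]
is comparable to $\|e\|_2^2+\|h\|_2^2$. For large $t$ it satisfies
\[
Q'\le-\left(\frac{\bar\kappa}4-C\eta\right)\|e\|_2^2-\frac\eta2\|h\|_2^2+C\|E^\parallel\|_2^2.
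\]
Decreasing $\eta$ if necessary, we have $Q'+\beta'Q\le C\|E^\parallel\|_2^2$ for some $\beta'>0$. Hence $Q$ decays exponentially.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ag} E. Abdo, C. Ghazale, On a multispecies electrodiffusion model in higher-dimensional porous media, arXiv:2609.14659.
\bibitem{cil} P. Constantin, M. Ignatova, F.-N. Lee, Nernst-Planck-Navier-Stokes systems far from equilibrium, arXiv:2008.10462.
\bibitem{en} P. Constantin, M. Ignatova, F.-N. Lee, Interior electroneutrality in Nernst-Planck-Navier-Stokes systems, arXiv:2011.15057.
\bibitem{eg} N. El Ghani, Diffusion limit for the Vlasov-Maxwell-Fokker-Planck system, IAENG Int. J. Appl. Math. 40 (2010).
\bibitem{em} N. El Ghani, M. Majdoub, Global well posedness for a 2D drift-diffusion-Maxwell system, Appl. Anal. 97 (2018).
\bibitem{gg} H. Gajewski, K. Gr\"oger, On the basic equations for carrier transport in semiconductors, J. Math. Anal. Appl. 113 (1986).
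\bibitem{j1} F. Jochmann, Existence of weak solutions of the drift diffusion model coupled with Maxwell's equations, J. Math. Anal. Appl. 204 (1996).
\bibitem{j2} F. Jochmann, Uniqueness and regularity for the two-dimensional drift-diffusion model for semiconductors coupled with Maxwell's equations, J. Differential Equations 147 (1998).
\bibitem{jmr} J.-L. Joly, G. M\'etivier, J. Rauch, Global solutions to Maxwell equations in a ferromagnetic medium, Ann. Henri Poincar\'e 1 (2000).
\bibitem{kt} M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).
\bibitem{lee} F.-N. Lee, Global regularity for Nernst-Planck-Navier-Stokes systems with mixed boundary conditions, Nonlinearity 36 (2023).
\bibitem{ms} V. Maz'ya, T. Shaposhnikova, On the Brezis and Mironescu conjecture concerning a Gagliardo-Nirenberg inequality for fractional Sobolev norms, J. Math. Pures Appl. 81 (2002).
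\end{thebibliography}

\end{document}
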